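\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathds 1}
\newcommand{\wk}{\rightsquigarrow}
\newcommand{\wks}{\overset{*}{\rightsquigarrow}}

\title{A short proof of bootstrap validity for a test of concavity
under measurement error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the bootstrap test of Benjrada, Durot and Lando for the concavity
of a distribution function when the data carry additive noise. Its validity
rests on a bootstrap Donsker theorem for deconvolution estimators. We derive
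that theorem from the classical Donsker theorem and one maximal inequality,
which follows from the inequalities of H\"older and Rosenthal. The proof uses no
entropy bound and no earlier limit theorem for deconvolution. It removes all
moment assumptions and allows smaller bandwidths. We deduce the common null
limit of the test statistic and its bootstrap version, as well as the level and
the consistency of the test. The hypotheses originally stated for the test
cannot all hold at once. We use hypotheses that can, and show that our
undersmoothing condition is necessary for the bootstrap process to converge.
\end{abstract}

\section{Introduction}

Concavity of a distribution function $F$ on $[0,\infty)$ has been a basic shape
constraint since the work of Grenander \cite{Gre}. It is commonly tested through
the distance between an estimator of $F$ and its least concave majorant, see
\cite{BF,Fang} and the references there. Benjrada, Durot and Lando \cite{BDL}
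carried this approach over to the case where one only observes
$Y=X+\varepsilon$, with $X\sim F$ and $\varepsilon$ an independent error of known
law. They use the kernel deconvolution estimator \cite{SC} and calibrate the test
by drawing $m\ll n$ observations from a concave estimate of $F$. Their main
result, \cite[Theorem 6]{BDL}, describes the limit behavior of this bootstrap.
It is obtained from a general bootstrap Donsker theorem,
\cite[Theorem 8]{BDL}, and it yields the asymptotic level of the test,
\cite[Theorem 7]{BDL}.

The difficulty lies in the Donsker theorem. The stochastic error of the estimator
is a smoothed empirical process indexed by the translates of a function $g$. This
function may be unbounded, and its translates then do not form a Donsker class.
In particular, results on resampling for classes with a bounded envelope, such as
those in \cite{LH}, do not apply. For a fixed sampling law, S\"ohl and Trabs
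\cite{ST} prove weak convergence by means of Fourier multipliers on Besov spaces,
a three-term decomposition of $g$, entropy bounds, a separate proof of
pregaussianity, and the theory of smoothed empirical processes of \cite{GN,NR}.
The proof in \cite{BDL}, the only one we know of for the bootstrap, goes through
these steps again for a law that depends on $n$. To apply the result, one must
then show that the slope of the concave estimator converges uniformly, and bound
its Sobolev norm and its moments, the latter by means of \cite{HL}.

In this paper we replace all these steps by a single estimate. Let $\nu$ be the
centered and normalized empirical measure of $m$ observations from a bounded
density, let $K_h$ be the rescaled band-limited kernel, and let $s>0$. If $h$ is
not too small, then
\begin{equation}\label{eq:idea}
\E\|K_h\star w\star\nu\|_\infty\le C\|w\|_{H^s}\qquad\text{for all }w\in H^s.
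\end{equation}
To see this, we write the process as a fractional integral, which bounds its
supremum by an $L^p$-norm, and we apply Rosenthal's inequality at each point.
Thanks to \eqref{eq:idea}, $g$ can be replaced by a function with an integrable
derivative. For such a function the process is a convolution of the ordinary
empirical process, and the classical Donsker theorem applies. The constant in
\eqref{eq:idea} depends on the sampling law only through a bound on its density.
Hence the bootstrap requires no separate argument, and the slope of the concave
estimator need only be bounded.

The individual devices are known. The representation of the stochastic error as a
smoothed empirical process comes from \cite{NR,ST}. Integrating Rosenthal's
inequality is the usual way to bound the $L^p$-risk of a kernel estimator
\cite{BH,GL}. Passing from $L^p$ to the supremum by fractional integration is
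familiar from the factorization method \cite{DKZ}. The treatment of index
functions of bounded variation by integration by parts is that of \cite{RW}, and
was applied to smoothed processes in \cite{BZ}. Our contribution is to show that,
together with a density argument, these devices suffice for unbounded $g$.

We obtain the following results.
\begin{enumerate}
\item Theorem \ref{th:donsker} contains \cite[Theorem 8]{BDL}, and also
\cite[Theorem 1]{ST}, for all the linear functionals considered there. It needs
no moments, and the threshold for the exponent in the lower bound on the
bandwidth is halved.
\item Theorems \ref{th:boot} and \ref{th:level} give the conclusions of
\cite[Theorems 6 and 7]{BDL}. Here a correction is needed: no error law satisfies
the hypotheses printed there, so that those two statements are vacuous. Once the
conflicting hypothesis is deleted, Theorem \ref{th:boot} gives each conclusion of
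\cite[Theorem 6]{BDL} in every case in which it is true, see Section
\ref{sec:compare}.
\end{enumerate}

Section \ref{sec:context} sets up the model. Sections \ref{sec:concave} and
\ref{sec:stat} deal with the concave estimator and the test statistic, and Section
\ref{sec:calib} with the bootstrap. The Donsker theorem is stated in Appendix
\ref{app:donsker} and applied in Appendices \ref{app:lemmas} and \ref{app:calib}.
Its proof, in Appendix \ref{app:proof}, can be read directly after its statement.
No result of \cite{BDL} or \cite{ST} is used in any proof.

\section{Context}\label{sec:context}

\subsection{Notations}

We write $\R^+=[0,\infty)$, $\langle u\rangle=(1+u^2)^{1/2}$,
$\F w(u)=\int e^{iux}w(x)\,dx$, and $\star$ for convolution. The Sobolev space
$H^s=H^s(\R)$ is normed by
$\|w\|_{H^s}^2=\int\langle u\rangle^{2s}|\F w(u)|^2du$. We always take the
continuous version of a function when there is one. By the Cauchy--Schwarz
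inequality,
\begin{equation}\label{eq:L1}
\chi\in H^1\quad\Longrightarrow\quad\F^{-1}\chi\in L^1 .
\end{equation}
The letter $C$ stands for constants that may change from line to line.

Let $C_0$ be the separable Banach space of continuous functions on $\R$ that vanish
at $\pm\infty$. The arrow $\wk$ means weak convergence, in $\R$ or in $C_0$; the
latter implies weak convergence in $\ell_\infty(\R)$. For bootstrap quantities,
$Z_n^*\wks Z$ means that the Prohorov distance between the conditional law of
$Z_n^*$ given the data and the law of $Z$ tends to zero in probability. The symbol
$O_p$ refers to the joint law of the data and the bootstrap sample. By Markov's
inequality, an $O_p$ bound on a bootstrap variable also holds for its conditional
quantiles.

\subsection{Model, objective and basic estimators}

The data are $n$ independent copies of $Y=X+\varepsilon$, with empirical measure
$\PP_n$. The variable $X\ge0$ has density $f$ and distribution function $F$. The
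error $\varepsilon$ is independent of $X$ and has a known density $f_\varepsilon$,
with $\varphi_\varepsilon=\F f_\varepsilon$. The null hypothesis is that $F$ is
concave on $\R^+$.

Given a kernel $K$, put $K_h=h^{-1}K(\cdot/h)$ and
$W_h=\F^{-1}[\F K_h/\varphi_\varepsilon]$, so that $W_h\star f_\varepsilon=K_h$. The
deconvolution estimators with bandwidth $h_n$ are
\[
f_n^d=W_{h_n}\star\PP_n,\qquad
\tilde F_n^d(t)=\int_{-\infty}^tf_n^d\quad(t\in\R),\qquad
F_n^d(t)=\int_0^tf_n^d\quad(t\ge0).
\]

\subsection{Assumptions}

The last of the following assumptions also involves the size $m$ of the bootstrap
sample and the bandwidth $h_*$ used with it. Like $h_n$, these are deterministic
functions of $n$.

\medskip\noindent{\bf Assumption K.}
{\it The kernel $K\in L^1$ is real and symmetric with $\int K=1$, $\F K$ is
Lipschitz and vanishes outside $[-1,1]$, and
$R(x):=\int_{-\infty}^xK-\one_{\R^+}(x)$ is integrable.}

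\medskip\noindent{\bf Assumption D.} {\it The density $f$ is bounded.}

\medskip\noindent{\bf Assumption E.}
{\it The function $\varphi_\varepsilon$ is differentiable and has no zero, and
$|(1/\varphi_\varepsilon)'(u)|\le C\langle u\rangle^{\beta-1}$ on $\R$ for some
$\beta>0$.}

\medskip\noindent{\bf Assumption H.}
{\it One has $\beta<1/2$, $m\to\infty$, $h_n\to0$ and $h_*\to0$. For some
$\rho>2\beta$, one has $nh_n^{1+\rho}\to\infty$ and $mh_*^{\rho}\to\infty$.}

\medskip
Assumption {\bf E} gives $|1/\varphi_\varepsilon(u)|\le C\langle u\rangle^\beta$.
Under {\bf K} and {\bf E}, we have $W_h\in L^1$ by \eqref{eq:L1}, so the estimators
are well defined and bounded.

Assumption {\bf K} covers both kinds of kernels used in \cite{BDL}. For those with
$\int|xK(x)|dx<\infty$, it is immediate that $\F K$ is Lipschitz and $R\in L^1$.
The others are given by
\begin{equation}\label{eq:kernel}
\F K(u)=(1-u^{2j})^k\,\one_{[-1,1]}(u)
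\end{equation}
with integers $j,k\ge1$. For these, \eqref{eq:L1} applies to $\F K$ and to
$(1-\F K(u))/(iu)$. The inverse transform of the second function is thus integrable
with distributional derivative $K-\delta_0$, so it equals $R$.

\section{The concave estimator}\label{sec:concave}

For a bounded function $\theta$, let $\M\theta$ be its least concave majorant on
$\R^+$, extended by zero to the negative half-line. We set
\[
F_0=\M F,\qquad M_n=\frac{\M F_n^d}{\sup_{t\ge0}F_n^d(t)} .
\]
If the denominator vanishes, an event whose probability tends to zero, we let $M_n$
be the uniform distribution function on $[0,1]$.

In \cite{BDL} the denominator is $\lim_{t\to\infty}F_n^d(t)$. Since $\M F_n^d$ tends
to $\sup F_n^d$ at infinity, that choice gives a distribution function only when the
two denominators agree. Thus $M_n$ is the estimator of \cite{BDL} whenever one can
sample from the latter.

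\begin{lemma}\label{lem:pilot}
Assume {\bf K}, {\bf D}, {\bf E} and {\bf H}. Then $F_0$ is a distribution function
with a bounded density, $M_n$ is a distribution function with a density $\hat f_n$
that is non-increasing on $\R^+$, and
\[
\|\tilde F_n^d-F\|_\infty+\|M_n-F_0\|_\infty=O_p(n^{-1/2}+h_n),\qquad
\|\hat f_n\|_\infty=O_p(1).
\]
\end{lemma}

\section{The test statistic}\label{sec:stat}

The test statistic is $T_n=\sqrt n\,\Phi(F_n^d)$, where
$\Phi(\theta)=\sup_{t\ge0}(\M\theta-\theta)(t)$. By a \emph{chord} we mean a linear
functional of the form
\[
\Delta\theta=\lambda\theta(x)+(1-\lambda)\theta(z)-\theta(y),\qquad
0\le x\le z,\quad\lambda\in[0,1],\quad y=\lambda x+(1-\lambda)z .
\]
The value $\M\theta(y)$ is the supremum of $\lambda\theta(x)+(1-\lambda)\theta(z)$
over all such representations of $y$. Hence $\Phi(\theta)=\sup_\Delta\Delta\theta$.
In particular, $\Phi$ is positively homogeneous, $2$-Lipschitz for the sup-norm, and
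unchanged by adding a constant.

If $F$ is concave on $\R^+$, then $\Delta F\le0$, with equality exactly when
$y\in\{x,z\}$ or $F$ is affine on $[x,z]$. For $\theta\in C_0$ we then put
\[
\Psi_F(\theta)=\sup\{\Delta\theta:\ \Delta F=0\}
=\sup_{t\ge0}|\M_F'\theta(t)-\theta(t)|.
\]
Here $\M_F'\theta$ is obtained by replacing $\theta$, on each maximal open interval
of $\R^+$ where $F$ is affine, by its least concave majorant on that interval. The
second expression is the one used in \cite{BDL}.

The next lemma also follows from \cite[Proposition 2.1]{BF} and the delta method. We
give a direct proof, by Danskin's argument for differentiating a supremum \cite{Dan}.

\begin{lemma}\label{lem:delta}
Let $F$ be concave on $\R^+$ and let $c_n\to\infty$. If $Z_n\wk Z$ in $C_0$, then
$\Phi(c_nF+Z_n)\wk\Psi_F(Z)$. The same holds with $\wks$ in place of $\wk$.
\end{lemma}

\section{Calibration of the test}\label{sec:calib}

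\subsection{Bootstrap calibration}

Given the data, draw $m$ independent copies of $X^*+\varepsilon^*$, where
$X^*\sim M_n$ and $\varepsilon^*\sim f_\varepsilon$ are independent. Let
$\tilde F_m^{d*}$ and $F_m^{d*}$ be the estimators computed from this sample with
bandwidth $h_*$, and let $T_m^*=\sqrt m\,\Phi(F_m^{d*})$. At nominal level
$\eta\in(0,1)$, the test rejects when $T_n>c^*_\eta$, where $c^*_\eta$ is the
conditional $(1-\eta)$-quantile of $T_m^*$.

The centered Gaussian processes $\G_F$ and $\G_{F_0}$ below are those of
\cite{ST,BDL}. They are constructed in Theorem \ref{th:donsker}, with
$\psi=\one_{\R^+}$.

\begin{theorem}\label{th:boot}
Assume {\bf K}, {\bf D}, {\bf E} and {\bf H}.
\begin{enumerate}
\item One has $\sqrt m(\tilde F_m^{d*}-K_{h_*}\star M_n)\wks\G_{F_0}$. If
$mh_*^2\to0$, then
\begin{equation}\label{eq:cvboot}
\sqrt m(\tilde F_m^{d*}-M_n)\wks\G_{F_0}.
\end{equation}
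\item Let $F$ be concave on $\R^+$. If $nh_n^2\to0$, then $T_n\wk\Psi_F(\G_F)$. If
$m/n\to0$ and $m(h_n^2+h_*^2)\to0$, then $T_m^*\wks\Psi_F(\G_F)$.
\item For any $F$, one has $T_m^*=O_p(1+\sqrt m\,h_*)$. In particular, $T_m^*$ is
bounded in probability if $mh_*^2=O(1)$.
\end{enumerate}
\end{theorem}

For every $\beta<1/2$, all the bandwidth conditions are met by
$h_n=(n\log n)^{-1/2}$ and $h_*=(m\log m)^{-1/2}$, when $m\to\infty$ and $m/n\to0$.

\subsection{Asymptotic properties of the test}

\begin{theorem}\label{th:level}
Assume {\bf K}, {\bf D}, {\bf E}, {\bf H} and $m/n\to0$.
\begin{enumerate}
\item Let $\eta<1/2$, $nh_n^2\to0$ and $mh_*^2\to0$. Let $F$ be concave on $\R^+$ and
affine on a non-degenerate interval of $\R^+$. If the law of $\varepsilon$ has
support $\R$, or if $F$ has positive slope on that interval, then
$\PP(T_n>c^*_\eta)\to\eta$.
\item If $F$ is not concave on $\R^+$, then $\PP(T_n>c^*_\eta)\to1$.
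\end{enumerate}
\end{theorem}

\subsection{About the original assumptions}\label{sec:compare}

Theorem 6 of \cite{BDL} has three conclusions: \eqref{eq:cvboot}, the null limit of
$T_m^*$, and the boundedness of $T_m^*$ in probability. Its hypotheses include
{\bf D}, {\bf E} with $\beta<1/2$, a kernel of the form \eqref{eq:kernel},
$m\to\infty$ and $m/n\to0$. They also require that $f_\varepsilon$ be bounded, that
$f\in H^\alpha$ with $\alpha>1/2$, and that
\begin{equation}\label{eq:old}
mh_*^{2\alpha+2\gamma}\to0,\qquad nh_n^{2\alpha+2\gamma}\to0,\qquad
mh_*^{\rho'}\to\infty,\qquad nh_n^{2+2\beta}\to\infty
\end{equation}
for some $\gamma\in(\beta,1/2)$ and $\rho'>4\beta-4\gamma+2$. The remaining
hypotheses, such as eighth moments and bounds on the derivatives of $\F f$, play no
role here. Note that \eqref{eq:old} implies {\bf H} with $\rho=4\beta$.

The following proposition serves only for this comparison.

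\begin{proposition}\label{prop}
\begin{enumerate}
\item Under {\bf E} with $\beta<1/2$, the density $f_\varepsilon$ is unbounded.
\item If $f\in H^\alpha$ with $\alpha>1/2$, then $F$ is not concave on $\R^+$.
\item Assume {\bf K}, {\bf D}, {\bf E}, {\bf H} and $\F K\ge0$. Then
\eqref{eq:cvboot} holds only if $mh_*^2\to0$, and $T_m^*=O_p(1)$ only if
$mh_*^2=O(1)$.
\end{enumerate}
\end{proposition}

By the first claim, \cite[Theorem 6]{BDL} is vacuous as printed. So let us delete the
boundedness of $f_\varepsilon$ and, in view of the second claim, allow any
$\alpha\ge0$. There are two cases.

If $\alpha\le1/2$, which is forced under the null hypothesis, then $\alpha+\gamma<1$.
Hence \eqref{eq:old} gives $mh_*^2\to0$ and $nh_n^2\to0$. Theorems \ref{th:boot} and
\ref{th:level} then yield all the conclusions of \cite[Theorems 6 and 7]{BDL}, with no
additional condition.

If $\alpha>1/2$, the statements about concave $F$ are empty. By the third claim,
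Theorem \ref{th:boot} gives each of the two other conclusions for exactly those
bandwidths for which it is true. They can indeed fail under \eqref{eq:old}: take
gamma laws of shapes $3$ and $\beta=1/4$ for $X$ and $\varepsilon$, with $\alpha=2$,
$\gamma=1/3$, $\rho'=2$, $h_n=n^{-1/3}$ and $h_*=m^{-1/3}$.

\appendix

\section{A Donsker theorem in a bootstrap setting}\label{app:donsker}

Let $\psi=a+\psi_0$ be a real function, where $a$ is smooth with $a'$ compactly
supported, and $\psi_0\in H^\gamma$ for some $\gamma>\beta$. In this appendix and in
Appendix \ref{app:proof}, $\hat f_n$ and $F_0$ are subject only to the following
condition.

\medskip\noindent{\bf Assumption B.}
{\it The $\hat f_n$ are probability densities on $\R$, depending on the data, with
$\|\hat f_n\|_\infty=O_p(1)$. Their distribution functions converge uniformly, in
probability, to a fixed distribution function $F_0$ with a bounded density $f_0$.}

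\medskip
Let $\PP_m^*$ be the empirical measure of $m$ conditionally independent draws from
$\hat f_n\star f_\varepsilon$. For a bandwidth $h$ depending on $n$, the target and
its estimator are
\[
\vartheta^*=\psi\star\hat f_n,\qquad \hat\vartheta^*=\psi\star W_h\star\PP_m^* .
\]
To describe the limit, define $g=b+g_0$ by
\[
g_0=\F^{-1}[\F\psi_0/\varphi_\varepsilon],\qquad
b'=\F^{-1}[\F a'/\varphi_\varepsilon],\qquad b(x)=a(-\infty)+\int_{-\infty}^xb' .
\]
Under {\bf E}, we have $g_0\in H^{\gamma-\beta}$, and $b'\in L^1$ by \eqref{eq:L1}.
By construction, $g\star f_\varepsilon=\psi$ almost everywhere.

\begin{theorem}\label{th:donsker}
Assume {\bf K}, {\bf E} and {\bf B}. Let $h\to0$, and let $mh^\rho\to\infty$ for some
$\rho\ge0$ with $\rho>1-2(\gamma-\beta)$.
\begin{enumerate}
\item There is a centered Gaussian element $\G_{F_0}$ of $C_0$ with covariance
\[
\E[\G_{F_0}(t)\G_{F_0}(t')]=\operatorname{Cov}\big(g(t-Y_0),g(t'-Y_0)\big),
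\qquad Y_0\sim f_0\star f_\varepsilon,
\]
and $\sqrt m(\hat\vartheta^*-K_h\star\vartheta^*)\wks\G_{F_0}$.
\item Suppose also that, for some $\alpha\ge0$, $\|\hat f_n\|_{H^\alpha}=O_p(1)$,
$|1-\F K(u)|\le C|u|^{\alpha+\gamma}$ and $mh^{2\alpha+2\gamma}\to0$. Then
$\sqrt m(\hat\vartheta^*-\vartheta^*)\wks\G_{F_0}$.
\end{enumerate}
\end{theorem}

Let us check that this contains \cite[Theorem 8]{BDL}, which concerns the functionals
$\int\zeta(x-t)\hat f_n(x)\,dx$. Take $\psi=\zeta(-\,\cdot)$ and $\gamma=\gamma_s$, so
that $g(t-\cdot)$ is the function $g_t$ of \cite{ST,BDL}.
\begin{itemize}
\item There, $\zeta$ is the sum of a function like $a$, an element of $H^\gamma$, and
$\langle x\rangle^{-\tau}$ times an element of $H^{\gamma_c}$, with $\tau>0$ and
$\gamma_c>\gamma$. Multiplication by $\langle x\rangle^{-\tau}$ preserves Sobolev
spaces, so $\psi$ has the required form.
\item The kernel has order $\lfloor\alpha+\gamma\rfloor$, so Taylor's formula gives the
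bound on $1-\F K$.
\item Both norms of $\hat f_n$ are assumed to be $O_p(1)$, and
$\|\hat f_n-f\|_\infty=o_p(1)$. This gives {\bf B} with $F_0=F$, by Scheff\'e's lemma.
\item If $\gamma-\beta\le1/2$, it is assumed that $mh^\rho\to\infty$ for some
$\rho>2-4(\gamma-\beta)$, which is twice our threshold. Otherwise we take $\rho=0$.
\end{itemize}
The choice $\hat f_n=f$, $m=n$ gives \cite[Theorem 1]{ST}.

Distribution functions correspond to $\psi=\one_{\R^+}$. If $a$ is a smooth step from
$0$ to $1$, then $\psi_0$ has compact support and bounded variation. Hence
$|\F\psi_0(u)|\le C/\langle u\rangle$, and $\psi_0\in H^\gamma$ for all $\gamma<1/2$.
So for $\beta<1/2$, the first claim applies as soon as $mh^\rho\to\infty$ for some
$\rho>2\beta$. The bias is elementary in this case: a distribution function $P$ with
bounded density $P'$ satisfies
\begin{equation}\label{eq:bias}
\|K_h\star P-P\|_\infty=\|P'\star R(\cdot/h)\|_\infty\le h\|R\|_1\|P'\|_\infty .
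\end{equation}

\section{Proofs for Sections \ref{sec:concave} and \ref{sec:stat}}\label{app:lemmas}

\subsection{Proof of Lemma \ref{lem:pilot}}

Let $\theta$ be bounded and $L$-Lipschitz on $\R^+$, with $\theta(0)=0$. Then
$\theta(t)\le\M\theta(t)\le\min(Lt,\sup\theta)$. Being concave and bounded on $\R^+$,
$\M\theta$ is non-decreasing. So it rises from $0$ to $\sup\theta$ with a
non-increasing slope that is at most $L$. Taking $\theta=F$ and $\theta=F_n^d$ shows
that $F_0$ and $M_n$ are as described, and that
$\|\hat f_n\|_\infty\le\|f_n^d\|_\infty/\sup F_n^d$.

Theorem \ref{th:donsker}, applied to the fixed density $f$ with $m=n$, gives
\begin{equation}\label{eq:orig}
\sqrt n(\tilde F_n^d-K_{h_n}\star F)\wk\G_F .
\end{equation}
By \eqref{eq:bias}, $\|\tilde F_n^d-F\|_\infty=O_p(n^{-1/2}+h_n)$. Since $F(0)=0$, the
same bound holds for $F_n^d-F$ on $\R^+$, hence for $\sup F_n^d-1$. As $\M$ is
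$1$-Lipschitz for the sup-norm, it holds for $M_n-F_0$.

It remains to bound $f_n^d=K_{h_n}\star f+n^{-1/2}W_{h_n}\star\nu$, where
$\nu=\sqrt n(\PP_n-\E\PP_n)$. With $s=\rho/2-\beta>0$, we have
\[
\|W_{h_n}\|_{H^s}^2\le C\int_{|u|\le1/h_n}\langle u\rangle^{\rho}du\le Ch_n^{-1-\rho}.
\]
Lemma \ref{lem:max} below, with exponent $1+\rho$, then gives for large $n$
\[
\E\|f_n^d\|_\infty\le\|K\|_1\|f\|_\infty+C(nh_n^{1+\rho})^{-1/2}=O(1).\tag*{$\Box$}
\]

\subsection{Proof of Lemma \ref{lem:delta}}

The maps $\theta\mapsto\Phi(c_nF+\theta)$ are all $2$-Lipschitz. By the extended
continuous mapping theorem, it is enough to show that they converge to $\Psi_F$ at each
$\theta\in C_0$. The conditional statement then follows by passing to subsequences
along which the conditional laws converge almost surely.

Clearly $\Phi(c_nF+\theta)\ge\Psi_F(\theta)\ge0$. Choose chords $\Delta_n$ with
\[
c_n\Delta_nF+\Delta_n\theta\ge\Phi(c_nF+\theta)-1/n .
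\]
Since $\Delta_nF\le0$ and $\theta$ is bounded, $\Delta_nF\to0$, and it suffices to prove
$\limsup\Delta_n\theta\le\Psi_F(\theta)$. Passing to a subsequence, we may assume that
the parameters $(x_n,y_n,z_n,\lambda_n)$ of $\Delta_n$ converge to
$(x,y,z,\lambda)\in[0,\infty]^3\times[0,1]$.

If $z<\infty$, the limit is a chord $\Delta$ with $\Delta F=0$, and
$\Delta_n\theta\to\Delta\theta\le\Psi_F(\theta)$.

If $z=\infty$, then $\lambda=1$ or $y=\infty$. In both cases
$\Delta_n\theta\to\lambda(\theta(x)-\theta(y))$, and likewise $\lambda(F(x)-F(y))=0$. If
the first limit is zero, we are done. Otherwise $x<y$ and $F(x)=F(y)$, so $F$ is constant
on $[x,\infty)$ by concavity. The chords with points $(x,y_n,z_n)$ then vanish at $F$.
Their weights $(z_n-y_n)/(z_n-x)$ tend to $\lambda$, so their values at $\theta$ have the
same limit as $\Delta_n\theta$. This limit is therefore at most $\Psi_F(\theta)$.
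\hfill$\Box$

\section{Proofs for Section \ref{sec:calib}}\label{app:calib}

\subsection{Proof of Theorem \ref{th:boot}}

By Lemma \ref{lem:pilot}, the density of $M_n$ satisfies {\bf B}, and
$\|K_{h_*}\star M_n-M_n\|_\infty=O_p(h_*)$ by \eqref{eq:bias}. So the first claim follows
from Theorem \ref{th:donsker}. So does the third, because $\Phi(M_n)=0$ implies
$T_m^*\le2\sqrt m\|\tilde F_m^{d*}-M_n\|_\infty$.

For the second claim, $F_0=F$ and
\[
T_n=\Phi\big(\sqrt nF+\sqrt n(\tilde F_n^d-F)\big),\qquad
T_m^*=\Phi\big(\sqrt mF+\sqrt m(\tilde F_m^{d*}-F)\big).
\]
If $nh_n^2\to0$, then $\sqrt n(\tilde F_n^d-F)\wk\G_F$ by \eqref{eq:bias} and
\eqref{eq:orig}. If $m/n\to0$ and $m(h_n^2+h_*^2)\to0$, then
$\sqrt m\|M_n-F\|_\infty=o_p(1)$ by Lemma \ref{lem:pilot}, so \eqref{eq:cvboot} gives
$\sqrt m(\tilde F_m^{d*}-F)\wks\G_F$. In both cases we conclude by Lemma
\ref{lem:delta}.\hfill$\Box$

\subsection{Proof of Theorem \ref{th:level}}

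Let $J$ be the distribution function of $\Psi_F(\G_F)$. As in \cite{BDL}, we use
convexity to show that $J$ is continuous on $(0,\infty)$, and a single chord to show
that $J(0)\le1/2$.

A Gaussian measure $\mu$ on a separable Banach space is log-concave \cite{Bor}: one has
$\mu(A)\ge\mu(A_1)^\lambda\mu(A_2)^{1-\lambda}$ for $\lambda\in(0,1)$ and Borel sets with
$A\supset\lambda A_1+(1-\lambda)A_2$. Let $\mu$ be the law of $\G_F$. By separability, for
each radius some ball $A_1$ of that radius has positive measure. Taking $A_2=-A_1$ and
$\lambda=1/2$ shows that the centered ball has positive measure too. Since
$\Psi_F\le2\|\cdot\|_\infty$ and $\Psi_F$ is convex, $\log J$ is finite and concave on
$(0,\infty)$, hence continuous there.

Let $F$ be affine on $[x,z]$, let $y$ be the midpoint, and let $\Delta$ be the
corresponding chord. Then $\Psi_F(\G_F)\ge\Delta\G_F$, which is centered normal with
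variance $\operatorname{Var}w(Y)$, where
\[
w(v)=\tfrac12g(x-v)+\tfrac12g(z-v)-g(y-v).
\]
Since $g\star f_\varepsilon=\one_{\R^+}$, the function $v\mapsto\E w(v+\varepsilon)$ equals
$-1/2$ almost everywhere on $(x,y)$ and $1/2$ almost everywhere on $(y,z)$. If $f>0$ on
$(x,z)$, it follows that $\E[w(Y)\mid X]$ is not constant. If $\varepsilon$ has support
$\R$, then $f\star f_\varepsilon>0$ everywhere, because $f$ is positive on some interval;
and $w$ is not constant almost everywhere, by the same identity. In both cases
$\operatorname{Var}w(Y)>0$, so $J(0)\le1/2<1-\eta$.

For small $\delta>0$ we can therefore find $0<c_-<c_+$ with $J(c_\pm)=1-\eta\pm\delta$. By
Theorem \ref{th:boot}, $\PP(c_-\le c_\eta^*\le c_+)\to1$ and
$\PP(T_n>c_\pm)\to\eta\mp\delta$. Letting $\delta\to0$ proves the first claim.

If $F$ is not concave, then $T_n/\sqrt n\to\Phi(F)>0$ in probability by Lemma
\ref{lem:pilot}, whereas $c_\eta^*=O_p(1+\sqrt m\,h_*)=o_p(\sqrt n)$. This proves the
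second claim.\hfill$\Box$

\subsection{Proof of Proposition \ref{prop}}

A bounded density belongs to $L^2$, and so does its Fourier transform. This is
incompatible with $|\varphi_\varepsilon(u)|\ge\langle u\rangle^{-\beta}/C$ and $\beta<1/2$,
which proves the first claim.

If $f\in H^\alpha$ with $\alpha>1/2$, then $f$ is continuous on $\R$, so $f(0)=0$. A density
with this property cannot be non-increasing on $\R^+$, which proves the second claim.

For the third claim, write $h=h_*$ and $S=K_h\star M_n$. Choose $0<y_0<y_1$ with
$F_0(y_0)<F_0(y_1)$. By concavity, $\hat f_n(y_0)\ge(M_n(y_1)-M_n(y_0))/(y_1-y_0)$. So by
Lemma \ref{lem:pilot} there are constants $0<c<A$ such that the event
$E_n=\{\hat f_n(y_0)\ge c,\ \|\hat f_n\|_\infty\le A\}$ has probability at least $1/2$ for
large $n$. Let $\ell(v)$ be the length of the interval $\{\hat f_n>v\}$. On $E_n$ we have
$\hat f_n=\int_0^A\one_{(0,\ell(v))}\,dv$ almost everywhere, whence
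\[
hS''(x)=\int_0^A\Big[K\Big(\frac xh\Big)-K\Big(\frac{x-\ell(v)}h\Big)\Big]dv .
\]
Since $\F K\ge0$, we have $K\le k_0:=K(0)$ and $k_0>0$. Fix $\delta>0$ such that
$K\ge k_0-ck_0/(4A)$ on $[0,2\delta]$, and let $x\in[0,2\delta h]$. For $v<c$ we have
$\ell(v)\ge y_0$, so $K((x-\ell(v))/h)\le k_0/2$ for large $n$, because $K\in C_0$.
Therefore $hS''(x)\ge ck_0/4$, and the midpoint chord $\Delta_n$ of $[0,2\delta h]$
satisfies $\Delta_nS\ge c'h$ with $c'=ck_0\delta^2/8$.

Now $\Delta_nZ_n=o_p(1)$ whenever $Z_n$ converges weakly to an element of $C_0$. Applying
this to $Z_n=\sqrt m(\tilde F_m^{d*}-S)$, we get
\[
\sqrt m\,\Delta_n\tilde F_m^{d*}\ge c'\sqrt m\,h+o_p(1)\qquad\text{on }E_n .
\]
The left-hand side is at most $T_m^*$. Since $\Delta_nM_n\le0$, it is also at most
$\sqrt m\,\Delta_n(\tilde F_m^{d*}-M_n)$, which is $o_p(1)$ under \eqref{eq:cvboot}. Both
assertions follow.\hfill$\Box$

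\section{Proofs for Appendix \ref{app:donsker}}\label{app:proof}

\subsection{Proof of Theorem \ref{th:donsker}}

We use the following inequality, which is proved in the next subsection.

\begin{lemma}\label{lem:max}
Let $A,s>0$, and let $\rho\ge0$ with $\rho>1-2s$. Let $\nu=\sqrt m(\PP_m-\E\PP_m)$, where
$\PP_m$ is the empirical measure of $m$ independent variables with density $q\le A$. If
$0<h\le1$ and $mh^\rho\ge1$, then every real $w\in L^2$ with $\F w=0$ outside
$[-1/h,1/h]$ satisfies
\[
\E\|w\star\nu\|_\infty\le C\|w\|_{H^s},
\]
where $C$ depends only on $A$, $s$ and $\rho$.
\end{lemma}

\noindent\emph{Reduction to deterministic densities.}
Fix $\delta>0$. By {\bf B}, there are $A<\infty$ and $\delta_n\to0$ such that
$\PP(\hat f_n\in\mathcal S_n)\ge1-\delta$ for large $n$, where $\mathcal S_n$ is the set of
densities bounded by $A$ whose distribution function is uniformly within $\delta_n$ of
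$F_0$. If the first claim holds for every deterministic sequence $\hat f_n\in\mathcal S_n$,
then the Prohorov distance in question tends to zero uniformly over $\mathcal S_n$, and the
general case follows. So we consider such a sequence. The densities
$\hat f_n\star f_\varepsilon$ are bounded by $A$, and their distribution functions $Q_n$
converge uniformly to the distribution function $Q$ of $Y_0$.

Put $\nu_n=\sqrt m(\PP_m^*-\E\PP_m^*)$ and $Z_n(w)=K_h\star w\star\nu_n$. We have
$\E\hat\vartheta^*=K_h\star\vartheta^*$ and
$\psi\star W_h=g\star f_\varepsilon\star W_h=g\star K_h$. Hence
\[
\sqrt m(\hat\vartheta^*-K_h\star\vartheta^*)=Z_n(g).
\]

\noindent\emph{Functions with an integrable derivative.}
We use Donsker's theorem in its almost sure form \cite[Section 3.1]{SW}: some probability
space carries a Brownian bridge $\mathbb B$ and, for each $m$, a uniform sample of size $m$
whose empirical process $\mathbb U_m$ satisfies $\|\mathbb U_m-\mathbb B\|_\infty\to0$
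almost surely. We realize the observations by applying the quantile function $Q_n^{-1}$ to
this sample. Then $\nu_n$ has distribution function $\mathbb U_m\circ Q_n$, which tends
uniformly to $\mathbb B\circ Q$ almost surely.

Let $w=w(-\infty)+w'\star\one_{\R^+}$ with $w'\in L^1$. Since $\nu_n$ has total mass zero
and $K_h\star w'\to w'$ in $L^1$,
\begin{equation}\label{eq:smooth}
Z_n(w)=(K_h\star w')\star(\mathbb U_m\circ Q_n)\longrightarrow
Z(w):=w'\star(\mathbb B\circ Q)\quad\text{in $C_0$, almost surely.}
\end{equation}
The process $Z(w)$ is centered Gaussian. By Fubini's theorem, its covariance is
$\operatorname{Cov}(w(t-Y_0),w(t'-Y_0))$.

\medskip\noindent\emph{Approximation of $g$.}
Let $s=\gamma-\beta$ and $w\in H^s$. The Fourier transform of $K_h\star w$ is integrable and
vanishes outside $[-1/h,1/h]$. Hence $Z_n(w)\in C_0$, and Lemma \ref{lem:max} gives, for $n$
beyond an index that does not depend on $w$,
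\begin{equation}\label{eq:unif}
\E\|Z_n(w)\|_\infty\le C\|w\|_{H^s}.
\end{equation}
Choose smooth compactly supported functions $g_k$, $k\ge1$, with $g_k\to g_0$ in $H^s$. By
\eqref{eq:smooth}, \eqref{eq:unif} and Fatou's lemma,
\[
\E\|Z(b+g_k)-Z(b+g_l)\|_\infty\le C\|g_k-g_l\|_{H^s}.
\]
So $Z(b+g_k)$ converges in mean to a random element $\G_{F_0}$ of $C_0$. This limit is
centered Gaussian with the announced covariance, because
$\E(g_k-g_0)^2(t-Y_0)\le\|f_0\|_\infty\|g_k-g_0\|_2^2\to0$. Finally,
\[
Z_n(g)-\G_{F_0}=Z_n(g_0-g_k)+\big[Z_n(b+g_k)-Z(b+g_k)\big]+\big[Z(b+g_k)-\G_{F_0}\big].
\]
For large $k$, the first and third terms are small in mean, uniformly in large $n$. For fixed
$k$, the second tends to zero by \eqref{eq:smooth}. Thus $Z_n(g)\to\G_{F_0}$ in probability,
which proves the first claim.

\medskip\noindent\emph{The bias.}
The function $K_h\star\vartheta^*-\vartheta^*$ has Fourier transform
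\[
\big(\F K(hu)-1\big)\big(\F\psi_0(u)+i\F a'(u)/u\big)\F\hat f_n(u).
\]
Since $\F K$ is Lipschitz, the assumed bound on $1-\F K$ also holds with the exponent
$\kappa=\max(1,\alpha+\gamma)$. By the Cauchy--Schwarz inequality and $|\F\hat f_n|\le1$, the
$L^1$-norm of the above transform is at most
\[
Ch^{\alpha+\gamma}\|\psi_0\|_{H^\gamma}\|\hat f_n\|_{H^\alpha}
+Ch^\kappa\int|u|^{\kappa-1}|\F a'(u)|\,du=O_p(h^{\alpha+\gamma}).
\]
So the bias belongs to $C_0$ and has norm $o_p(m^{-1/2})$, which proves the second
claim.\hfill$\Box$

\subsection{Proof of Lemma \ref{lem:max}}

Choose $0<\tau<\min(s,1/2)$ so small that $1+2\tau-2s\le\rho(1-\tau)$, and put $p=2/\tau$.
The gamma density $\Gamma_\tau(x)=x^{\tau-1}e^{-x}\one_{x>0}/\Gamma(\tau)$ has Fourier
transform $(1-iu)^{-\tau}$, whose modulus is $\langle u\rangle^{-\tau}$. Hence
$w=\Gamma_\tau\star v$, where $v$ is real and bounded with
$|\F v(u)|=\langle u\rangle^\tau|\F w(u)|$. Since $\tau>1/p$, we have
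$\Gamma_\tau\in L^{p/(p-1)}$, and H\"older's inequality gives
\[
\|w\star\nu\|_\infty\le C\|v\star\nu\|_p .
\]
Rosenthal's inequality \cite{Ros} states that, for $p\ge2$ and independent copies $\xi_j$ of
a variable $\xi\in L^p$,
\[
\E\Big|m^{-1/2}\sum_{j=1}^m(\xi_j-\E\xi)\Big|^p\le
C_p\big\{(\E\xi^2)^{p/2}+m^{1-p/2}\,\E|\xi|^p\big\}.
\]
We apply it to $\xi=v(t-V)$, where $V$ has density $q$, and integrate over $t\in\R$. The
function $t\mapsto\E\xi^2=(v^2\star q)(t)$ is bounded by $A\|v\|_2^2$ and has integral
$\|v\|_2^2$. The function $t\mapsto\E|\xi|^p$ has integral $\|v\|_p^p$. Therefore
\[
\E\|v\star\nu\|_p^p\le C_p\big\{A^{p/2-1}\|v\|_2^p+m^{1-p/2}\|v\|_p^p\big\}.
\]
Taking $p$-th roots and using the Sobolev embedding $\|v\|_p\le C\|v\|_{H^{1/2}}$, valid for
$2\le p<\infty$, we obtain
\[
\E\|w\star\nu\|_\infty\le C\big\{\|w\|_{H^\tau}+m^{-(1-\tau)/2}\|w\|_{H^{\tau+1/2}}\big\}.
\]
The first norm is at most $\|w\|_{H^s}$. On the support of $\F w$ we have
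$\langle u\rangle^\rho\le(2/h)^\rho\le2^\rho m$, so by the choice of $\tau$,
\[
\langle u\rangle^{\tau+1/2}\le\langle u\rangle^{s+\rho(1-\tau)/2}
\le Cm^{(1-\tau)/2}\langle u\rangle^s .
\]
Hence the second term is also at most $C\|w\|_{H^s}$.\hfill$\Box$

\end{document}
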